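\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\VV}{\mathbb V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\onabla}{\overline\nabla}
\newcommand{\hnabla}{\widehat\nabla}
\newcommand{\hg}{\hat g}
\newcommand{\hD}{\widehat D}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dv}{\,dv}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Spin}{Spin}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
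\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\begin{document}

\title[The mass of Kaluza--Klein dyons]{Dominant energy condition and the mass of Kaluza--Klein dyons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M,g,K)$ be a complete four-dimensional spin initial data set with an asymptotically locally flat end, whose circles have length~$\ell$ and Euler number~$\pm k$, $k\geq 0$. Let $E$ be its energy, $P$ its linear momentum and $Q$ its momentum along the circles. If the dominant energy condition holds and the spin structure is periodic on the end, we prove that
$\sqrt{E^2-|P|^2}\geq |Q|+k\ell^2/2$.
Thus a Kaluza--Klein dyon is at least as heavy as its electric and magnetic constituents together. The Bogomolny inequality of Gibbons--Perry and Lee--Sorkin only gives the square root of the sum of the squares of these two terms. Our bound is optimal for all values of the charges, and it requires neither a symmetry nor a maximal slice. For $k\neq0$, equality forces $M$ to be a spacelike graph over a hyperk\"ahler manifold. The main tool is a Dirac--Witten operator adapted to a solution of Jang's equation. For spinors in its kernel, the Witten--Nester energy bounds the helicity of the Dirac current.
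\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Motivation for a sharp mass bound}
An isolated system in five-dimensional general relativity with one compact direction is described by an initial data set $(M,g,K)$ with an \emph{asymptotically locally flat} (ALF) end. Such an end looks like a circle bundle over the complement of a ball in $\RR^3$, with fibres of a fixed length~$\ell$. Besides the energy $E$ and the linear momentum $P\in\RR^3$, it carries two charges. The electric charge $Q$ is the momentum along the circles. The magnetic charge is the Euler number of the bundle, whose absolute value we denote by~$k$. If both charges are non-zero, one speaks of a \emph{dyon}.

Each charge alone has a ground state. In the magnetic case it consists of the Kaluza--Klein monopoles of Sorkin \cite{sorkin} and Gross--Perry \cite{gross.perry}. In units with $8\pi G=1$ their total mass is
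\[
  m_0=\tfrac12\,k\ell^2 ,
\]
see \cite{bombelli,deser.soldate}. In the electric case one has pp-waves running around the circle, and their mass is $|Q|$. This article answers the question of how light a dyon can be.

The dominant energy condition alone gives no lower bound, as the work of Witten \cite{witten82}, Brill--Pfister \cite{brill.pfister} and Brill--Horowitz \cite{brill.horowitz} shows. The standard remedy is to ask for a spin structure that admits asymptotically constant spinors. Witten's method \cite{witten81} then leads to the Bogomolny inequality
\begin{equation}\label{eq:GP}
  E\geq\sqrt{Q^2+m_0^2}
\end{equation}
of Gibbons and Perry \cite{gibbons.perry}, which Lee and Sorkin \cite{lee.sorkin} derived in five-dimensional terms. It is sharp when one of the charges vanishes.

The classical explicit dyons are considerably heavier. The lightest of the black holes of Gibbons--Wiltshire \cite{gibbons.wiltshire} and Rasheed \cite{rasheed} have mass
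\begin{equation}\label{eq:astroid}
  \bigl(|Q|^{2/3}+m_0^{2/3}\bigr)^{3/2},
\end{equation}
and Rasheed observed in \cite[Sec.~7]{rasheed} that they could lower their energy by splitting. In string theory the two ground states are the D6-brane and the D0-brane. They repel each other at large distances \cite{taylor}; their interaction in five-dimensional gravity was studied in \cite{camps}. All this suggests that the least possible mass is $|Q|+m_0$.

To our knowledge, however, \eqref{eq:GP} has remained the best general lower bound. The more recent positive mass theorems in this setting concern either product ends \cite{dai} or the case $K=0$ \cite{minerbe09,chen.liu.shi.zhu,khuri.wang,alaee.khuri.kunduri}. In both situations one of the two charges is absent.

\subsection{Results of this article}
We show in Theorem~\ref{thm:main} that the dominant energy condition and the usual spin hypothesis imply
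\begin{equation}\label{eq:main}
  \sqrt{E^2-|P|^2}\;\geq\;|Q|+m_0 .
\end{equation}
The data need not be invariant under a circle action, there is no condition on $\tr K$ beyond the usual decay of~$K$, and $M$ may have further complete ends of any kind. In particular, black holes are allowed. Physically, \eqref{eq:main} says that electric and magnetic Kaluza--Klein charges never have positive binding energy.

The right hand side of \eqref{eq:main} cannot be improved for any value of the charges, see Proposition~\ref{prop:optimal}. For $|Q|=m_0$, say, the optimal bound is $2m_0$, while \eqref{eq:GP} and \eqref{eq:astroid} give $\sqrt2\,m_0$ and $2\sqrt2\,m_0$. A dyon never attains the bound. Indeed, for $k\neq0$ equality implies that $Q=0$ and that $M$ is a spacelike graph in the product of a time axis with a hyperk\"ahler manifold, see Theorem~\ref{thm:equality}.

Let us describe the argument. We use a spinor $\phi$ whose Dirac current is lightlike at infinity and points along the circles. For $P=0$, its Witten--Nester energy is a multiple of $E-|Q|$. The usual proofs only use that this energy is non-negative. We bound it from below by a topological quantity. The Dirac current defines a $1$-form $Z$ on~$M$ that is asymptotic, up to sign, to the connection form of the circle bundle, and therefore
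\[
  \int dZ\wedge dZ=k\ell^2 .
\]
If $\phi$ solves a Dirac--Witten equation, then $dZ\wedge dZ$ is at most $8|\phi^+|^2$ times the energy density, where $\phi^+$ is one chiral half of~$\phi$. It remains to bound $|\phi^+|$ by its value at infinity. Estimating an energy by an integral of this type is familiar from instantons \cite{bpst} and from the helicity of vector fields \cite{arnold.khesin}.

On a maximal slice the required bound follows from the maximum principle. In general the Dirac--Witten operator couples the two halves of~$\phi$, and this argument breaks down. We therefore replace the unit normal by another timelike unit vector field $T$, both in the Dirac--Witten operator and in the definition of chirality. The two halves decouple when $T$ comes from a solution of Jang's equation \cite{jang}. Here we rely on the existence theory and the scalar curvature identity of Schoen--Yau \cite{schoen.yau} and Eichmair \cite{eichmair09,eichmair13}. Spinors on Jang graphs were used before, e.g.\ by Wang and Yau \cite{wang.yau}. Our operator keeps the spacetime connection, so that the boundary term still contains the momentum.

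\subsection{Structure of the article}
Section~\ref{sec:prelim} introduces ALF ends, their charges and Jang's equation. Section~\ref{sec:spinors} collects what we need about spinors and evaluates the Witten--Nester boundary term. In Section~\ref{sec:observer} we define the modified Dirac--Witten operator and prove the pointwise inequality on which everything rests, Proposition~\ref{prop:pointwise}. Section~\ref{sec:kernel} constructs a spinor in its kernel and estimates it. The main results are deduced in Section~\ref{sec:mass}. Jang's equation on ALF ends is solved in Appendix~\ref{app:jang}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notation and preliminaries}\label{sec:prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Initial data sets}
Throughout, an \emph{initial data set} $(M,g,K)$ consists of a connected smooth $4$-manifold $M$ without boundary, a complete Riemannian metric~$g$ and a symmetric $2$-tensor~$K$. We put
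\[
  \pi=K-(\tr K)g,\qquad 2\mu=\scal^g+(\tr K)^2-|K|^2,\qquad J=\Div\pi .
\]
The \emph{dominant energy condition} (DEC) is the inequality $\mu\geq|J|$.

Let $\VV=\RR n\oplus TM$ carry the Lorentzian product $\la\cdot,\cdot\ra$ that extends $g$ and for which $n$ is a future-pointing unit normal. The formulas
\[
  \onabla_Xn=K(X,\cdot)^\sharp,\qquad \onabla_XY=\nabla_XY+K(X,Y)n
\]
define a metric connection on $\VV$. It satisfies $\onabla_XY-\onabla_YX=[X,Y]$ for vector fields $X,Y$ on~$M$.

\subsection{ALF ends and their charges}
Fix $\ell>0$ and an integer $k\geq0$. Let $x\colon\cE\to\{|x|\geq r_0\}\subset\RR^3$ be a principal $\RR/\ell\ZZ$-bundle with a connection form $\eta$ such that
\[
  d\eta=-\frac{k\ell}{4\pi}\,\omega ,
\]
where $\omega$ is the area form of the unit sphere, pulled back by $x/|x|$. The sign of the Euler number is immaterial, as one may reverse the sense of the circles. We write $r=|x|$ and $\mathring g=\eta^2+|dx|^2$, and we denote the level sets of $r$ by~$S_r$. Let $\mathring b_0,\dots,\mathring b_3$ be the frame dual to $\eta,dx^1,dx^2,dx^3$. These vector fields are divergence-free for~$\mathring g$, and $\mathring\nabla\mathring b_i=O(r^{-2})$. We orient $\cE$ by this frame and $S_r$ by the outer normal~$\nu$. Then
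\begin{equation}\label{eq:hopf}
  \int_{S_r}\eta\wedge d\eta=k\ell^2 .
\end{equation}
The notation $F=O_m(r^\lambda)$ means $|\mathring\nabla^iF|=O(r^{\lambda-i})$ for $0\leq i\leq m$.

\begin{definition}\label{def:alf}
An \emph{ALF end} of $(M,g,K)$ is a closed subset of $M$, identified with some $\cE$ as above, on which $\mu$ and $J$ are integrable and on which
\[
  h:=g-\mathring g=O_2(r^{-\tau}),\qquad K=O_1(r^{-1-\tau})
\]
for some $\tau\in(\frac12,1)$. A spin structure on $M$ is \emph{periodic} on $\cE$ if the frame $(\mathring b_0,\dots,\mathring b_3)$ lifts to it.
\end{definition}

A spin manifold $M$ will always be oriented like~$\cE$. If $k$ is odd, then $H^1(\cE;\ZZ/2\ZZ)=0$, so every spin structure on $M$ is periodic on~$\cE$.

The energy, the linear momentum and the electric charge of the end are
\begin{gather*}
  E=\frac12\lim_{r\to\infty}\int_{S_r}(\Div h-d\tr h)(\nu),\\
  P_a=\lim_{r\to\infty}\int_{S_r}\pi(\mathring b_a,\nu)\quad(a=1,2,3),\qquad
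  Q=\lim_{r\to\infty}\int_{S_r}\pi(\mathring b_0,\nu).
\end{gather*}
Divergence, trace, normal and measure refer to~$\mathring g$. The limits exist, since the divergences of the integrated $1$-forms agree with $2\mu$ and $J(\mathring b_i)$ up to terms of order $r^{-2-2\tau}$.

\begin{example}\label{ex:TN}
Choose distinct points $x_1,\dots,x_k\in\RR^3$ and let
\[
  U=1+\frac{\ell}{4\pi}\sum_{i=1}^k\frac1{|x-x_i|},\qquad d\eta_U=*dU .
\]
The \emph{multi-Taub--NUT metric} $U|dx|^2+U^{-1}\eta_U^2$ becomes smooth and complete after adding one point over each~$x_i$. It is hyperk\"ahler, and its K\"ahler forms have constant coefficients in the orthonormal coframe $U^{-1/2}\eta_U$, $U^{1/2}dx^a$. Hence it has a periodic spin structure. Up to terms of order $r^{-2}$ we have $h=\frac{k\ell}{4\pi r}(|dx|^2-\eta^2)$. With $K=0$ this gives $P=0$, $Q=0$ and $E=\frac12k\ell^2=m_0$.
\end{example}

\subsection{Jang's equation}
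For a function $f$ on an open set $\Omega\subset M$ we write
\[
  W=\sqrt{1+|df|_g^2},\qquad \hg=g+df\otimes df,\qquad
  \cJ(f)=\tr_{\hg}\bigl(\nabla^2f-WK\bigr).
\]
Note that $dv_{\hg}=W\dv_g$. \emph{Jang's equation} is $\cJ(f)=0$. For a solution, let $q$ be the vector field that is $\hg$-dual to $(W^{-1}\nabla^2f-K)(W^{-1}\grad_gf,\cdot)$. The Schoen--Yau identity \cite[(2.25)]{schoen.yau}, see also the proof of \cite[Prop.~9]{eichmair13}, states that
\begin{equation}\label{eq:SY}
\begin{gathered}
  \scal^{\hg}=S+2|q|^2_{\hg}-2\Div_{\hg}q,\\
  S:=2\bigl(\mu-J(W^{-1}\grad_gf)\bigr)+\bigl|W^{-1}\nabla^2f-K\bigr|^2_{\hg}.
\end{gathered}
\end{equation}
Under DEC we have $S\geq0$. We need solutions that are asymptotic to a given linear function.

\begin{proposition}\label{prop:jang}
Let $(M,g,K)$ have an ALF end $\cE$, and let $a\in\RR^3$. Then there are a connected open set $\Omega\subset M$, containing $\cE_1:=\{r\geq r_1\}\subset\cE$ for some $r_1$, and a smooth solution $f$ of Jang's equation on $\Omega$, such that $(\Omega,\hg)$ is complete and
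\[
  f=a\cdot x+O_2(r^{1-\tau})\quad\text{on }\cE_1 .
\]
\end{proposition}

The proof is given in Appendix~\ref{app:jang}. Apart from completeness, nothing about the behaviour of $f$ near $\partial\Omega$ will be used.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Spinors along initial data sets}\label{sec:spinors}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The spinor bundle and the Dirac current}
Let $M$ be spin. Then $\VV$ has a spinor bundle $\Sigma$ with a connection $\onabla$. For its construction from $(M,g,K)$ alone, and for Dirac currents, we refer to \cite[Secs.~4.1, 4.2]{ammann.gloeckle}. We use the module $\HH^2$ of $\Spin_0(4,1)$, regarded as a real vector space. The bundle $\Sigma$ carries a parallel indefinite symmetric product $(\cdot,\cdot)$ and a parallel Clifford multiplication $c$, with $c(X)^2=-\la X,X\ra$. Each $c(X)$ is symmetric for $(\cdot,\cdot)$. A skew endomorphism $Y\mapsto\la Y_1,Y\ra Y_2-\la Y_2,Y\ra Y_1$ of $\VV$ acts on $\Sigma$ by $\frac14[c(Y_1),c(Y_2)]$.

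These structures have the following normal form. Let $T\in\VV_p$ be a future-pointing timelike unit vector and let $e_0,\dots,e_3$ be a positive orthonormal basis of~$T^\perp$. Identify $T^\perp$ with $\HH$ by sending this basis to the standard quaternion units, so that $e_0=1$. We write $y^*$ for the conjugate of $y\in\HH$. Then $\Sigma_p\cong\HH^2$ in such a way that, for $\phi=(u,v)$, $t\in\RR$ and $y\in T^\perp$,
\begin{equation}\label{eq:model}
  (\phi,\phi)=|u|^2-|v|^2,\qquad c(tT+y)\phi=(tu-y^*v,\;yu-tv).
\end{equation}
Thus $|\phi|_T^2:=(c(T)\phi,\phi)=|u|^2+|v|^2$ defines a positive definite product $\la\cdot,\cdot\ra_T$, for which $c(y)$ is skew. One checks that $c(T)=c(e_0)c(e_1)c(e_2)c(e_3)$. The components
\[
  \phi^\pm=\tfrac12\bigl(\phi\pm c(T)\phi\bigr),
\]
which are $(u,0)$ and $(0,v)$, are the two chiral halves of $\phi$ with respect to~$T$.

The scalar $s_\phi$ and the \emph{Dirac current} $V_\phi\in\VV$ are defined without reference to $T$ by
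\[
  s_\phi=(\phi,\phi),\qquad \la V_\phi,X\ra=-(c(X)\phi,\phi).
\]
By \eqref{eq:model} we have $V_\phi=|\phi|_T^2\,T+2vu^*$. So for $\phi\neq0$ the vector $V_\phi$ is causal and future-pointing, and it is lightlike exactly when $s_\phi=0$. Every future-pointing lightlike vector arises in this way.

\subsection{The Witten--Nester identity}
Let $(b_i)$ be a local $g$-orthonormal frame. For $\phi\in\Gamma(\Sigma)$ we write $V_\phi=|\phi|_n^2\,n+Y_\phi$ with $Y_\phi\in TM$, and we define
\begin{align*}
  B_\phi&=\sum_{i\neq j}\bigl\la c(b_i)c(b_j)\onabla_{b_j}\phi,\,\phi\bigr\ra_n\,b_i,\\
  \cN(\phi)&=\sum_{i\neq j}\bigl\la c(b_i)c(b_j)\onabla_{b_j}\phi,\,\onabla_{b_i}\phi\bigr\ra_n,\\
  G(\phi)&=\mu|\phi|_n^2+J(Y_\phi).
\end{align*}
DEC implies $G(\phi)\geq0$. The Schr\"odinger--Lichnerowicz formula for the Dirac--Witten operator, in divergence form, reads
\begin{equation}\label{eq:WN}
  \Div_gB_\phi=\cN(\phi)+\tfrac12G(\phi),
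\end{equation}
see \cite{witten81,nester,parker.taubes} or \cite[Ch.~8]{lee}. We call $\cN(\phi)$ the \emph{Witten--Nester density}.

Now let $\cE$ be an ALF end on which the spin structure is periodic. Applying the symmetric inverse square root of $g$ to $(\mathring b_i)$, we obtain a $g$-orthonormal frame
\[
  b_i=\mathring b_i-\tfrac12h(\mathring b_i,\cdot)^\sharp+O_1(r^{-2\tau})
\]
on $\cE$, and this frame lifts to the spin structure.

\begin{definition}
Let $y\in\RR^4\setminus\{0\}$. A \emph{reference spinor for $y$} is a smooth section $\phi_\infty$ of~$\Sigma$, supported in $\cE$, which for large $r$ has constant components in the lifted frame $(n,b_0,\dots,b_3)$ and has Dirac current $|y|\,n+\sum_iy_ib_i$.
\end{definition}

Reference spinors exist for every $y$. For large $r$ they satisfy $s_{\phi_\infty}=0$ and $\onabla\phi_\infty=O(r^{-1-\tau})$.

\begin{lemma}\label{lem:flux}
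Let $\phi_\infty$ be a reference spinor for $y$, and let $\phi-\phi_\infty$ be smooth with compact support. Then
\[
  \int_M\Bigl(\cN(\phi)+\tfrac12G(\phi)\Bigr)\dv_g
  =\frac12\Bigl(|y|E+y_0Q+\sum_{a=1}^3y_aP_a\Bigr).
\]
\end{lemma}

\begin{proof}
Write $c_i=c(b_i)$. For large $r$ we have
\[
  \onabla_{b_j}\phi=\frac14\sum_{l,m}g(\nabla_{b_j}b_l,b_m)\,c_lc_m\phi
  +\frac12\sum_lK(b_j,b_l)\,c_l\,c(n)\phi .
\]
The second sum contributes $\frac12\pi(b_i,Y_\phi)$ to $g(B_\phi,b_i)$. The first sum leads to the expressions $\la c_ic_jc_lc_m\phi,\phi\ra_n$. They vanish if exactly three of the indices are distinct, because the product is then skew. If all four are distinct, they equal $\pm s_\phi=0$. The terms with $\{l,m\}=\{i,j\}$ add up to $-\frac12|y|\Div_gb_i$. Since $\mathring b_i$ is divergence-free for~$\mathring g$,
\[
  \Div_gb_i=-\tfrac12(\Div h-d\tr h)(\mathring b_i)+O(r^{-1-2\tau}).
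\]
Altogether,
\[
  B_\phi^\flat=\tfrac14|y|\,(\Div h-d\tr h)+\tfrac12\sum_iy_i\,\pi(\mathring b_i,\cdot)+O(r^{-1-2\tau}).
\]
The volume of $S_r$ is $O(r^2)$ and $\tau>\frac12$. Hence the claim follows from \eqref{eq:WN} and the divergence theorem.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Dirac--Witten operator of a graph}\label{sec:observer}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section is local. We fix a smooth function $f$ on an open subset $\Omega$ of a spin initial data set. Jang's equation is only assumed in Subsection~\ref{subsec:jang.frame}.

\subsection{Definition of the operator}
The section
\[
  T=Wn-\grad_gf
\]
of $\VV$ is a future-pointing timelike unit vector, and $\la T,X\ra=-df(X)$ for $X\in T\Omega$. The projection $\iota X=X-df(X)T$ is an orientation preserving isometry from $(T\Omega,\hg)$ to~$T^\perp$. From now on $\phi^\pm$ refers to this~$T$.

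Let $X_0,\dots,X_3$ be a positive $\hg$-orthonormal frame. We put $e_i=\iota X_i$, $\theta_i=df(X_i)$ and $\theta=\sum_i\theta_ie_i$. Then
\begin{equation}\label{eq:frame}
  X_i=e_i+\theta_iT,\qquad n=W(T+\theta),\qquad |\theta|^2=1-W^{-2}.
\end{equation}
By \eqref{eq:model}, the two norms of a spinor $\psi=(u,v)$ are related by
\begin{equation}\label{eq:norms}
  |\psi|_n^2=W\bigl(|v-\theta u|^2+W^{-2}|u|^2\bigr)\leq2W|\psi|_T^2 .
\end{equation}

\begin{definition}
The \emph{Dirac--Witten operator of $f$} is
\[
  D_f\phi=\sum_{i=0}^3c(e_i)\onabla_{X_i}\phi .
\]
\end{definition}

For constant $f$ this is the usual Dirac--Witten operator. The next lemma shows that the Witten--Nester density is non-negative on the kernel of $D_f$, whatever $f$ is. We abbreviate $\phi_i=\onabla_{X_i}\phi$.

\begin{lemma}\label{lem:density}
Every $\phi\in\Gamma(\Sigma|_\Omega)$ satisfies
\[
  \cN(\phi)=\sum_i|\phi_i|_n^2-|D_f\phi|_n^2-2W\Bigl(D_f\phi,\sum_i\theta_i\phi_i\Bigr).
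\]
\end{lemma}

\begin{proof}
Let $c(Y_1\wedge Y_2\wedge Y_3)$ denote the antisymmetrized Clifford product. By definition,
\[
  \cN(\phi)=\sum_{i,j}\bigl(c(n\wedge b_i\wedge b_j)\onabla_{b_j}\phi,\,\onabla_{b_i}\phi\bigr).
\]
This is a contraction between $T\Omega$ and its dual space $\VV/\RR n$, so it can be computed in any pair of dual bases. As $\la e_i,X_j\ra=\delta_{ij}$, we get $\cN(\phi)=\sum_{i,j}(c(n\wedge e_i\wedge e_j)\phi_j,\phi_i)$. The Clifford relations and $\la n,e_i\ra=W\theta_i$ give
\[
  c(n\wedge e_i\wedge e_j)=\delta_{ij}\,c(n)-c(e_i)c(n)c(e_j)-W\theta_i\,c(e_j)-W\theta_j\,c(e_i).
\]
The claim follows, because each $c(e_i)$ is symmetric for $(\cdot,\cdot)$.
\end{proof}

\subsection{The helicity of the Dirac current}
To a spinor $\phi$ we associate the $1$-form $Z_\phi$ on $\Omega$ given by
\begin{equation}\label{eq:Z}
  Z_\phi(X)=\la V_\phi,X\ra-s_\phi\,df(X)=\la V_\phi,\iota X\ra-2|\phi^+|_T^2\,df(X).
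\end{equation}
The first expression shows that $dZ_\phi$ can be computed from $\phi$ and $\onabla\phi$ without differentiating~$T$.

\begin{proposition}\label{prop:pointwise}
If $D_f\phi=0$, then $\cN(\phi)\geq0$ and
\[
  dZ_\phi\wedge dZ_\phi\;\leq\;8\,|\phi^+|_T^2\;\cN(\phi)\dv_g .
\]
\end{proposition}

\begin{proof}
We work at one point, in the normal form \eqref{eq:model}. Write $\phi=(u,v)$ and $\phi_i=(u_i,v_i)$, and put $w_i=v_i-\theta u_i$. Lemma~\ref{lem:density} and \eqref{eq:norms} give
\begin{equation}\label{eq:lower}
  \cN(\phi)\dv_g\;\geq\;\sum_i|w_i|^2\dv_{\hg}.
\end{equation}
The second component of the equation $D_f\phi=0$ is
\begin{equation}\label{eq:half}
  \sum_ie_iu_i=0 .
\end{equation}

Let $F=dZ_\phi$ and $F_{ij}=F(X_i,X_j)$. Since $\onabla$ is torsion-free and $df$ is closed, we have $F_{ij}=C_{ij}-C_{ji}$ with
\begin{align*}
  C_{ij}&=-2\bigl(c(e_j+\theta_jT)\phi,\phi_i\bigr)-2\theta_j(\phi,\phi_i)\\
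  &=2\la e_ju_i,v\ra+2\la e_ju,v_i\ra-4\theta_j\la u,u_i\ra .
\end{align*}
In the last line $\la\cdot,\cdot\ra$ is the Euclidean product of~$\HH$. The self-dual part of $F$ is encoded in the imaginary quaternion
\[
  L:=\Imag\sum_{i,j}C_{ij}\,e_ie_j^*
  =-(F_{01}+F_{23})e_1-(F_{02}+F_{31})e_2-(F_{03}+F_{12})e_3 .
\]
In particular,
\begin{equation}\label{eq:FF}
  F\wedge F=2\,(F_{01}F_{23}+F_{02}F_{31}+F_{03}F_{12})\dv_{\hg}\leq\tfrac12|L|^2\dv_{\hg}.
\end{equation}
For $y,z\in\HH$ one has $\sum_j\la e_jy,z\ra e_j^*=yz^*$ and $2\la y,z\ra=yz^*+zy^*$. Therefore
\[
  \sum_{i,j}C_{ij}\,e_ie_j^*
  =2\sum_ie_i\Bigl(u_iv^*+uv_i^*-(uu_i^*+u_iu^*)\theta^*\Bigr)
  =2\sum_ie_i\,u\,w_i^* ,
\]
where the last step uses \eqref{eq:half} twice. By the Cauchy--Schwarz inequality,
\[
  |L|^2\leq4|u|^2\Bigl(\sum_i|w_i|\Bigr)^2\leq16|u|^2\sum_i|w_i|^2 .
\]
Together with \eqref{eq:FF} and \eqref{eq:lower}, this proves the proposition.
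\end{proof}

\subsection{Graphs that solve Jang's equation}\label{subsec:jang.frame}
We identify $T\Omega$ with $T^\perp$ via~$\iota$. Let $\hnabla$ be the connection on $\VV=\RR T\oplus T^\perp$ that makes $T$ parallel and is the Levi-Civita connection of $\hg$ on~$T^\perp$. With the induced connection and the product $\la\cdot,\cdot\ra_T$, the bundle $\Sigma|_\Omega$ is the spinor bundle of $(\Omega,\hg)$. Its Dirac operator $\hD=\sum_ic(e_i)\hnabla_{X_i}$ satisfies
\begin{equation}\label{eq:lich}
  \hD^2=\hnabla^*\hnabla+\tfrac14\scal^{\hg}.
\end{equation}
Define $AX=\onabla_XT\in T^\perp$. Then $\la AX,Y\ra=(WK-\nabla^2f)(X,Y)$ for $X,Y\in T\Omega$.

\begin{lemma}\label{lem:compare}
We have $\onabla_X\phi=\hnabla_X\phi+\frac14[c(AX),c(T+\theta)]\phi$. If $f$ solves Jang's equation, then
\[
  D_f=\hD-\tfrac12c(q),\qquad
  \Bigl|\sum_i\theta_i\phi_i\Bigr|_T\leq|\hnabla\phi|_T+|q|\,|\phi|_T .
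\]
In particular, $D_f$ then anticommutes with $c(T)$.
\end{lemma}

\begin{proof}
Consider the skew endomorphisms $\Gamma_XY=\la AX,Y\ra(T+\theta)-\la T+\theta,Y\ra AX$ of~$\VV$. We have $\Gamma_XT=AX$, so $T$ is parallel for the metric connection $\onabla-\Gamma$. If $Y$ is tangent to $\Omega$, then $\la T+\theta,Y\ra=0$ by \eqref{eq:frame}, so $\Gamma_XY$ is symmetric in $X$ and~$Y$. Hence $\onabla-\Gamma$ induces a torsion-free metric connection on $T^\perp\cong T\Omega$, and $\onabla-\Gamma=\hnabla$. This gives the first formula.

The matrix $\la AX_i,e_j\ra$ is symmetric, and Jang's equation says that it is trace-free. Thus $\sum_ic(e_i)c(AX_i)=0$. Moreover $\sum_i\theta_iX_i=W^{-2}\grad_gf$, so that $\sum_i\theta_iAX_i=-q$. Using $[c(Y_1),c(Y_2)]=2c(Y_1)c(Y_2)+2\la Y_1,Y_2\ra$ we obtain
\[
  D_f-\hD=\frac12\sum_i\la AX_i,\theta\ra\,c(e_i)=-\tfrac12c(q).
\]
Finally, $\sum_i\theta_i\phi_i=\sum_i\theta_i\hnabla_{X_i}\phi-\frac14[c(q),c(T+\theta)]\phi$, and $|\theta|<1$.
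\end{proof}

For the rest of this section and in Section~\ref{sec:kernel}, norms, products and differential operators without a subscript refer to $\hg$ and~$T$. We write
\[
  \xi(\psi)=\hnabla\psi+\tfrac12q^\flat\otimes\psi ,
\]
and $\Delta=\Div\grad$.

\begin{lemma}\label{lem:subharmonic}
Let $f$ solve Jang's equation and let $D_f\psi=0$. Then
\begin{equation}\label{eq:bochner}
  \tfrac12\Delta|\psi|^2=|\xi(\psi)|^2+\tfrac14S|\psi|^2 .
\end{equation}
If DEC holds, then $|\psi|$ is subharmonic wherever $\psi\neq0$.
\end{lemma}

\begin{proof}
From $\hD\psi=\frac12c(q)\psi$ we get
\[
  \la\hD^2\psi,\psi\ra=|\hD\psi|^2+\Div\sum_i\la c(e_i)\hD\psi,\psi\ra X_i
  =\tfrac14|q|^2|\psi|^2-\tfrac12\Div\bigl(|\psi|^2q\bigr).
\]
By \eqref{eq:lich} and \eqref{eq:SY} it follows that
\[
  \tfrac12\Delta|\psi|^2=|\hnabla\psi|^2+\tfrac12\,q\bigl(|\psi|^2\bigr)+\tfrac14|q|^2|\psi|^2+\tfrac14S|\psi|^2 ,
\]
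which is \eqref{eq:bochner}.

For the second claim it suffices to show $\bigl|d|\psi|\bigr|\leq|\xi|$, where $\xi=\xi(\psi)$. Choose the frame so that $X_0|\psi|=\bigl|d|\psi|\bigr|$ at the point considered. The components of $\xi$ satisfy $\sum_ic(e_i)\xi_i=c(q)\psi$. Taking the product with $c(e_0)\psi$ gives
\[
  q_0|\psi|^2=\la\xi_0,\psi\ra+\sum_{i=1}^3\la c(e_i)\xi_i,c(e_0)\psi\ra .
\]
Hence
\begin{align*}
  |\psi|\,X_0|\psi|&=\la\xi_0,\psi\ra-\tfrac12q_0|\psi|^2
  =\frac12\Bigl(\la\xi_0,\psi\ra-\sum_{i=1}^3\la c(e_i)\xi_i,c(e_0)\psi\ra\Bigr)\\
  &\leq\frac12|\psi|\sum_{i=0}^3|\xi_i|\leq|\psi|\,|\xi| .\qedhere
\end{align*}
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A spinor in the kernel of $D_f$}\label{sec:kernel}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $(M,g,K)$ satisfies DEC, has an ALF end $\cE$, and carries a spin structure that is periodic on~$\cE$. We fix $a\in\RR^3$ and a sign $\varepsilon\in\{\pm1\}$. Let $\Omega$, $\cE_1$ and $f$ be given by Proposition~\ref{prop:jang}, and let $\phi_\infty$ be a reference spinor for $y=(\varepsilon,-a)$ with support in~$\cE_1$. On the end we put
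\[
  T_\infty=\sqrt{1+|a|^2}\;n-\sum_{i=1}^3a_ib_i .
\]
Then $T-T_\infty=O_1(r^{-\tau})$, and $V_{\phi_\infty}=T_\infty+\varepsilon b_0$ for large~$r$. Consequently,
\begin{equation}\label{eq:ref}
  \lim_{r\to\infty}|\phi_\infty^\pm|^2=\tfrac12,\qquad
  |\hnabla\phi_\infty|+|q|\,|\phi_\infty|=O(r^{-1-\tau}).
\end{equation}
In particular, the second expression lies in $L^2(\Omega,\hg)$. We denote the norm of this space by $\|\cdot\|$.

\subsection{Existence}
Let $\cH$ be the completion of $C_c^\infty(\Omega;\Sigma)$ for the norm given by $\|\psi\|_\cH^2=\|\hnabla\psi\|^2+\|\,|q|\psi\|^2$. Integration along radial lines yields the Hardy inequality
\begin{equation}\label{eq:hardy}
  \int_{\cE_1}r^{-2}w^2\dv_{\hg}\leq C\int_{\cE_1}|dw|^2\dv_{\hg}
\end{equation}
for Lipschitz functions $w$ that vanish for large~$r$. Since $\Omega$ is connected, \eqref{eq:hardy} and the Kato and Poincar\'e inequalities show that $\cH$ embeds continuously into $H^1_{\mathrm{loc}}$.

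\begin{proposition}\label{prop:existence}
The operator $D_f\colon\cH\to L^2$ is an isomorphism. Hence there is a unique $\phi\in\phi_\infty+\cH$ with $D_f\phi=0$, and it is smooth.
\end{proposition}

\begin{proof}
For $t\in[0,1]$ consider the bounded operators $D_t=\hD-\frac t2c(q)\colon\cH\to L^2$. Let $\psi\in C_c^\infty$, and put $\chi=D_t\psi$, $\xi=\xi(\psi)$ and $\lambda=\|\,|q|\psi\|$. By \eqref{eq:lich}, \eqref{eq:SY} and an integration by parts,
\[
  \|\xi\|^2+\tfrac14\lambda^2\leq\|\hD\psi\|^2\leq\bigl(\|\chi\|+\tfrac12\lambda\bigr)^2 .
\]
Thus $\|\xi\|^2\leq\|\chi\|^2+\lambda\|\chi\|$. On the other hand, $\sum_ic(e_i)\xi_i=\chi+\frac{1+t}2c(q)\psi$ has norm at most $2|\xi|$, so that $\lambda\leq4\|\xi\|+2\|\chi\|$. The two inequalities imply $\|\xi\|\leq5\|\chi\|$, and therefore
\begin{equation}\label{eq:coercive}
  \|\psi\|_\cH\leq C\|D_t\psi\|
\end{equation}
with a universal constant~$C$.

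In particular, $D_0=\hD$ has closed range. Suppose that $\zeta\in L^2$ is orthogonal to it. Then $\zeta$ is smooth and $\hD\zeta=0$. As $\hg$ is complete, there are compactly supported cut-off functions $\rho_j$ that tend to $1$ locally uniformly and satisfy $\sup|d\rho_j|\to0$. By \eqref{eq:coercive} we get $\rho_j\zeta\to0$ in~$\cH$, so $\zeta=0$. Thus $D_0$ is an isomorphism. By \eqref{eq:coercive} and the method of continuity, so is $D_1=D_f$. Finally, $D_f\phi_\infty\in L^2$ by \eqref{eq:ref}, and $D_f$ is elliptic.
\end{proof}

From now on $\phi$ is this spinor. We choose a sequence $\phi^{(j)}\in\phi_\infty+C_c^\infty(\Omega;\Sigma)$ with $\phi^{(j)}-\phi\to0$ in~$\cH$. We may assume that $\phi^{(j)}$ and $\hnabla\phi^{(j)}$ converge almost everywhere.

\subsection{A pointwise bound}

\begin{lemma}\label{lem:bound}
We have $|\phi^+|^2\leq\frac12$ and $|\phi^-|^2\leq\frac12$ on $\Omega$.
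\end{lemma}

\begin{proof}
By Lemma~\ref{lem:compare} we have $D_f\phi^+=0$. Let $\lambda>1/\sqrt2$. By Lemma~\ref{lem:subharmonic}, the function $w=\max\{|\phi^+|-\lambda,0\}$ is weakly subharmonic. Define $w_j$ in the same way from $\phi^{(j)}$. By \eqref{eq:ref}, the functions $w_j\geq0$ have compact support and $\|dw_j\|$ is bounded. As $w_j\to w$ in $L^2_{\mathrm{loc}}$, it follows that $dw_j\to dw$ weakly in~$L^2$. Hence
\[
  \|dw\|^2=\lim_{j\to\infty}\int_\Omega\la dw,dw_j\ra\dv_{\hg}\leq0 ,
\]
and $w$ is constant. By \eqref{eq:hardy} and Fatou's lemma, $w/r$ is square integrable on~$\cE_1$. So $w=0$. The same argument applies to~$\phi^-$.
\end{proof}

\subsection{Energy and helicity}

\begin{lemma}\label{lem:energy}
We have
\[
  \int_\Omega\cN(\phi)\dv_g\leq\frac12\Bigl(\sqrt{1+|a|^2}\,E-a\cdot P+\varepsilon Q\Bigr).
\]
\end{lemma}

\begin{proof}
Denote the right hand side by $I$. We extend $\psi=\phi^{(j)}$ by zero to~$M$. Lemmas~\ref{lem:flux} and~\ref{lem:density} and $G(\psi)\geq0$ give
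\[
  \int_\Omega\sum_i|\psi_i|_n^2\dv_g
  \leq I+\int_\Omega\Bigl(W^{-1}|D_f\psi|_n^2+2\Bigl(D_f\psi,\sum_i\theta_i\psi_i\Bigr)\Bigr)\dv_{\hg}.
\]
By \eqref{eq:norms} and Lemma~\ref{lem:compare}, the last integral is at most
\[
  2\|D_f\psi\|^2+2\|D_f\psi\|\bigl(\|\hnabla\psi\|+\|\,|q|\psi\|\bigr).
\]
This tends to zero as $j\to\infty$. By Fatou's lemma, $\int_\Omega\sum_i|\phi_i|_n^2\dv_g\leq I$. The integrand equals $\cN(\phi)$, because $D_f\phi=0$.
\end{proof}

\begin{lemma}\label{lem:helicity}
The form $dZ_\phi$ is square integrable, and $\int_\Omega dZ_\phi\wedge dZ_\phi=k\ell^2$.
\end{lemma}

\begin{proof}
First let $\psi$ be a smooth spinor that agrees with $\phi_\infty$ outside a compact subset of~$\Omega$. For large $r$ we have $s_\psi=0$, and so
\[
  Z_\psi=Z_0+Z_1,\qquad Z_0=\varepsilon\eta-a\cdot dx,\qquad Z_1=O_1(r^{-\tau}).
\]
Since $dZ_0=O(r^{-2})$, the terms of $Z_\psi\wedge dZ_\psi$ that involve $Z_1$ contribute
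\[
  \int_{S_r}\bigl(2Z_1\wedge dZ_0+Z_1\wedge dZ_1\bigr)=O(r^{-\tau})+O(r^{1-2\tau})
\]
to the integral over~$S_r$. The form $(a\cdot dx)\wedge d\eta$ is exact. Hence Stokes' theorem and \eqref{eq:hopf} give $\int_\Omega dZ_\psi\wedge dZ_\psi=k\ell^2$.

We now approximate $\phi$ by such spinors. Let $\rho$ be a smooth function that equals $1$ on $[0,2]$ and $0$ on $[3,\infty)$, and put $\psi^{(j)}=\rho(|\phi^{(j)}|)\,\phi^{(j)}$. These spinors are uniformly bounded, and each of them agrees with $\phi_\infty$ outside a compact set. By Lemma~\ref{lem:bound} we have $|\phi|\leq1$. So $\psi^{(j)}\to\phi$ almost everywhere, and dominated convergence gives $\hnabla\psi^{(j)}\to\hnabla\phi$ in~$L^2$.

The second expression in \eqref{eq:Z} shows that $dZ_\psi$ is bilinear in $\psi$ and $\hnabla\psi$. Its coefficients are bounded, as $|df|_{\hg}<1$. Therefore $dZ_{\psi^{(j)}}\to dZ_\phi$ in $L^2$, and the claim follows.
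\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The mass of Kaluza--Klein dyons}\label{sec:mass}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The lower bound}

\begin{theorem}\label{thm:main}
Let $(M,g,K)$ be a complete four-dimensional initial data set that satisfies the dominant energy condition and has an ALF end with parameters $\ell$ and~$k$. Assume that $M$ has a spin structure that is periodic on this end. Then $E\geq|P|$ and
\[
  \sqrt{E^2-|P|^2}\;\geq\;|Q|+\tfrac12k\ell^2 .
\]
\end{theorem}

\begin{proof}
Let $a\in\RR^3$, and choose $\varepsilon$ with $\varepsilon Q=-|Q|$. Let $\phi$ be the spinor from Proposition~\ref{prop:existence}. We apply Lemma~\ref{lem:helicity}, Proposition~\ref{prop:pointwise}, Lemma~\ref{lem:bound} and Lemma~\ref{lem:energy}, in this order, and obtain
\begin{equation}\label{eq:chain}
\begin{aligned}
  k\ell^2=\int_\Omega dZ_\phi\wedge dZ_\phi
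  &\leq8\int_\Omega|\phi^+|_T^2\,\cN(\phi)\dv_g\\
  &\leq4\int_\Omega\cN(\phi)\dv_g
  \leq2\Bigl(\sqrt{1+|a|^2}\,E-a\cdot P-|Q|\Bigr).
\end{aligned}
\end{equation}
This holds for all $a$, so $E\geq|P|$. The infimum of $\sqrt{1+|a|^2}\,E-a\cdot P$ over $a\in\RR^3$ is then $\sqrt{E^2-|P|^2}$.
\end{proof}

\subsection{The case of equality}
For $k=0$ the theorem is the known inequality $E^2\geq|P|^2+Q^2$, cf.\ \cite{dai}. So we only discuss equality for $k\neq0$.

\begin{theorem}\label{thm:equality}
Suppose that $k\neq0$ and that equality holds in Theorem~\ref{thm:main}. Then $Q=0$, and $M$ has only one end. Moreover, there are a complete hyperk\"ahler metric $\hg$ on $M$ and a function $f\colon M\to\RR$ such that $(g,K)$ is induced on the graph of $f$ in $(\RR\times M,-dt^2+\hg)$.
\end{theorem}

\begin{proof}
We have $m:=\sqrt{E^2-|P|^2}>0$. For $a=P/m$ all terms in \eqref{eq:chain} are equal. So $\cN(\phi)$ does not vanish identically, and $|\phi^+|_T^2=\frac12$ wherever $\cN(\phi)>0$. By \eqref{eq:bochner}, Lemma~\ref{lem:bound} and the strong maximum principle, $|\phi^+|_T^2$ is constant. Then \eqref{eq:bochner} gives $\xi(\phi^+)=0$ and $S=0$.

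The equation $S=0$ implies $\nabla^2f=WK$, hence $A=0$ and $q=0$. It also implies $\mu=0$ and $J=0$, because $|W^{-1}\grad_gf|_g<1$. Thus $\phi^+$ is a non-zero parallel half-spinor of $(\Omega,\hg)$, and $\hg$ is hyperk\"ahler.

In particular, $(\Omega,\hg)$ is complete and Ricci-flat. If it had a second end, it would be the product of $\RR$ and a closed manifold by the splitting theorem \cite{cheeger.gromoll}. This is impossible, as $\cE_1$ has cubic volume growth. So $\Omega$ is the union of $\cE_1$ and a compact set. It is therefore closed in $M$, and $\Omega=M$. By Lemma~\ref{lem:compare} we have $\onabla=\hnabla$. If we identify $T$ with $\partial_t$, then $(\VV,\onabla)$ is the tangent bundle of $(\RR\times M,-dt^2+\hg)$ along the graph of~$f$. Hence the induced data are $(g,K)$.

It remains to show $Q=0$. Now $W$ is bounded and $\onabla=\hnabla$, so $\int_M\cN(\psi)\dv_g$ depends continuously on $\hnabla\psi\in L^2$. As $G=0$, Lemma~\ref{lem:flux} thus extends to spinors that differ from a reference spinor by an element of~$\cH$. The spinor $c(T_\infty)\phi_\infty$ is a reference spinor for $(-\varepsilon,-a)$. It differs from $c(T)\phi$ by an element of $\cH$, because $T-T_\infty=O_1(r^{-\tau})$ and $\tau>\frac12$. Since $\phi^+$ is parallel, we have $\onabla(c(T)\phi)=-\onabla\phi$, and so $\cN(c(T)\phi)=\cN(\phi)$. Lemma~\ref{lem:flux}, applied to both spinors, yields $-\varepsilon Q=\varepsilon Q$.
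\end{proof}

\begin{remark}
Equality does hold for the multi-Taub--NUT metrics of Example~\ref{ex:TN}. These are the only hyperk\"ahler ALF spaces whose ends are circle bundles of the kind considered here, see \cite{minerbe11,chen.chen}.
\end{remark}

\subsection{Optimality}
By Theorem~\ref{thm:equality}, the inequality is strict for every dyon. Nevertheless it cannot be improved. To see this, we surround the monopoles by a large shell of null dust that runs around the circles.

\begin{proposition}\label{prop:optimal}
Let $\ell>0$, $k\geq0$ and $Q_0\in\RR$. There is a sequence of initial data sets as in Theorem~\ref{thm:main}, with these values of $\ell$ and $k$ and with $P=0$, such that $Q\to Q_0$ and $E\to|Q_0|+\frac12k\ell^2$.
\end{proposition}

\begin{proof}
Replacing $K$ by $-K$ changes the sign of $Q$, so we may assume $Q_0\geq0$. We use the notation of Example~\ref{ex:TN}, and $\Delta_0$ is the Euclidean Laplacian of~$\RR^3$. Let $R$ be large; all constants below are independent of~$R$.

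Fix a radial function $\rho\in C_c^\infty(\{1<|x|<2\})$ with $\rho\geq0$ and $\int\rho=1$. Let $H$ be the radial solution of
\[
  -\Delta_0H=\frac{2Q_0}{\ell}\,R^{-3}\rho(x/R),\qquad H=1\ \text{ for }r\leq R .
\]
Then $H-1=O(R^{-1})$, $dH=O(r^{-2})$ and $\partial^2H=O(r^{-3})$. For $r\geq2R$ we have $H=H_\infty+Q_0/(2\pi\ell r)$ with a constant $H_\infty$. Put
\[
  g=U|dx|^2+\frac HU\,\eta_U^2,\qquad
  K=-\frac{dH\otimes\eta_U+\eta_U\otimes dH}{2\sqrt H}.
\]
For $r\leq R$ these are the multi-Taub--NUT data. For $r\geq R$ we have $\tr K=0$ and $|K|_g^2=|dH|^2/(2H^2)$. The formula for the scalar curvature of a circle bundle gives
\[
  \scal^g=-\frac{2\Delta_0\sqrt H}{U\sqrt H}+\frac{dU\cdot d\sqrt H}{U^2\sqrt H}-\frac{(H-1)|dU|^2}{2U^3},
\]
with Euclidean norms on the right. Using $U-1=O(r^{-1})$ and $d\eta_U=O(r^{-2})$, one finds
\[
  \mu=-\frac{\Delta_0H}{2H}+O(r^{-4}),\qquad J=-\frac{\Delta_0H}{2\sqrt H}\,\eta_U+O(r^{-4}).
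\]
Hence $\mu-|J|\geq-C_0r^{-4}$ for $r\geq R$, with some $C_0>0$.

We remove this defect by a conformal change. Let $0\leq\zeta\leq1$ be smooth, with $\zeta=0$ on $[0,\frac12]$ and $\zeta=1$ on $[1,\infty)$. Let $\Psi$ be the radial solution of $-\Delta_0\Psi=C_0\,\zeta(r/R)\,r^{-4}$ that tends to $1$ at infinity. Then $|d\Psi|\leq2C_0R^{-1}r^{-2}$ and $\Psi-1=O(R^{-1})$. The data $(\tilde g,\tilde K)=(\Psi^2g,\Psi K)$ satisfy
\[
  \Psi^2\bigl(\tilde\mu-|\tilde J|_{\tilde g}\bigr)\geq\mu-|J|-\frac3\Psi\bigl(\Delta_g\Psi+|K|_g|d\Psi|_g\bigr),
\]
and $\Delta_g\Psi=U^{-1}\bigl(\Delta_0\Psi+dH\cdot d\Psi/(2H)\bigr)$. The right hand side of the inequality is non-negative for $r\leq R$. For $r\geq R$ it is at least $(2C_0-O(R^{-1}))\,r^{-4}$. So DEC holds if $R$ is large.

The end is ALF, with circles of length $\sqrt{H_\infty}\,\ell=\ell+O(R^{-1})$. Its charges are $P=0$, $Q=Q_0+O(R^{-1})$ and $E=m_0+Q_0+O(R^{-1})$. A rescaling by the factor $H_\infty^{-1/2}$ restores the length $\ell$ and preserves these estimates.
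\end{proof}

\subsection*{Concluding remark}
The inequality \eqref{eq:GP} expresses that a Hermitian form on the space of constant spinors is non-negative. Since the electric and the magnetic charge enter this form through anticommuting matrices, they can only add in quadrature. The helicity is quartic in the spinor, and this is what allows them to add linearly. The argument uses that $M$ is four-dimensional, and we do not know a counterpart with more than one compact direction. Note also that the examples of Proposition~\ref{prop:optimal} contain matter. We have not examined whether the bound is still optimal among vacuum data.

\appendix
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Proposition~\ref{prop:jang}}\label{app:jang}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We follow the method of Schoen--Yau \cite{schoen.yau} and Eichmair \cite{eichmair13}; only the barriers have to be adapted. We use three known facts about the regularized equation
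\begin{equation}\label{eq:reg}
  W^{-1}\cJ(f)=tf,\qquad t\geq0,
\end{equation}
on four-dimensional initial data sets. None of them depends on asymptotic conditions.

\begin{enumerate}[(J1)]
\item The gradient of a solution at the centre of an embedded geodesic ball is bounded in terms of the radius, the oscillation of~$f$, and bounds on the ball for $t|f|$, $|K|$, $|\nabla K|$ and the curvature. See \cite[Lemma~2.1]{eichmair09} and the comment preceding \cite[Prop.~5]{eichmair13}.
\item Let $t\in(0,1)$. On a bounded domain with smooth boundary $\partial$, the Dirichlet problem for \eqref{eq:reg} with continuous boundary values $f_\partial$ is solvable, provided that the outward mean curvature of $\partial$ exceeds $|\tr_\partial K|+t|f_\partial|$. See \cite[Lemma~2.2]{eichmair09}.
\item Let $f_j$ solve \eqref{eq:reg} with $t=t_j\to0$ on open sets that exhaust~$M$, and assume that $t_j|f_j|$ is locally uniformly bounded. Then a subsequence of the graphs converges locally to a properly embedded hypersurface without boundary in $M\times\RR$. Each component of the limit is either a vertical cylinder or the graph of a smooth solution of Jang's equation on an open subset of~$M$. See \cite[Lemma~2.3, App.~A]{eichmair09} and \cite[Prop.~7]{eichmair13}.
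\end{enumerate}

Let $\gamma=|dx|^2+(a\cdot dx)^2$. This is a flat metric on $\RR^3$, and $\sigma=|x|_\gamma$ is comparable to~$r$. We put $\delta=2\tau-1\in(0,1)$. A function $w$ on $\RR^3$, pulled back to $\cE$, satisfies
\begin{equation}\label{eq:hess}
  \nabla^2w=\partial^2w+O(r^{-1-\tau})\,|dw| .
\end{equation}

\smallskip\noindent\emph{Step 1: an approximate solution.}
The function $F=\cJ(a\cdot x)$ is $O_1(r^{-1-\tau})$. The circles have bounded length, so $F$ differs from its average $F_0$ over the circles by $O(r^{-2-\tau})$. We extend $F_0=O_1(r^{-1-\tau})$ smoothly to~$\RR^3$. As $0<1-\tau<1$, weighted Schauder theory on $\RR^3$ provides a function $w=O_2(r^{1-\tau})$ with $\Delta_\gamma w=-F_0$. By \eqref{eq:hess}, the function $f_0=a\cdot x+w$ satisfies
\[
  \cJ(f_0)=F+\Delta_\gamma w+O(r^{-1-2\tau})=O(r^{-2-\delta}).
\]

\smallskip\noindent\emph{Step 2: barriers.}
Let $\beta\colon(1,\infty)\to(0,\infty)$ be smooth and integrable, and put $\kappa(s)=-s\beta'(s)/\beta(s)$. For large $\Lambda$ consider
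\[
  f_\pm=f_0\pm\int_\sigma^\infty\beta(s/\Lambda)\,ds\qquad\text{on }\{\sigma\geq\Lambda\}.
\]
Below, $\beta$ and $\kappa$ are evaluated at $\sigma/\Lambda$. The tensors $\hg^{-1}$ and $W\hg^{-1}$ are globally Lipschitz functions of~$df$. Moreover $\sigma\,\partial^2\sigma=\gamma-d\sigma^2$. With $\hg_\pm=g+df_\pm^2$, we therefore obtain from \eqref{eq:hess} that
\begin{equation}\label{eq:barrier}
  \pm\cJ(f_\pm)=\frac\beta\sigma\bigl(\kappa\,\mathsf a-\mathsf b+O(\sigma^{-\tau})\bigr)+O(\sigma^{-2-\delta}),
\end{equation}
where $\mathsf a=|d\sigma|^2_{\hg_\pm}$ and $\mathsf b=\tr_{\hg_\pm}(\gamma-d\sigma^2)$. The implied constants do not depend on $\beta$ or~$\Lambda$.

For large $\sigma$ these coefficients satisfy three estimates. First, $|df_\pm|_{\hg_\pm}<1$ and $df_0$ is bounded, so $\mathsf a\leq C_1/(1+\beta^2)$. Second, $\gamma-d\sigma^2$ is non-negative and has two eigenvalues that are bounded away from zero, while $\hg_\pm$ agrees with $g$ on a hyperplane. So $\mathsf b\geq c_1>0$. Third, $\mathsf a=1+O(\beta+\sigma^{-\tau})$ and $\mathsf b=2+O(\beta+\sigma^{-\tau})$. So there is a $\beta_0>0$ such that $(1+\delta)\mathsf a-\mathsf b\leq-\frac12(1-\delta)$ whenever $\beta\leq\beta_0$.

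Choose $\alpha>0$ with $2\alpha C_1\leq c_1$ and $\alpha(1+\beta_0^2)\leq1$. We take $\beta(s)=(s^{2\alpha}-1)^{-1/2}$ until this function reaches the value~$\beta_0$. In this range $\kappa=\alpha(1+\beta^2)$. We then continue $\beta$ smoothly in such a way that $0<\kappa\leq1+\delta$, with $\kappa=1+\delta$ for large~$s$. Then $\beta$ is integrable and tends to $\infty$ as $s\to1$. Moreover there is a $c_2>0$ with
\[
  \kappa\,\mathsf a-\mathsf b\leq-c_2,\qquad \frac\beta\sigma\geq c_2\Lambda^{1+\delta}\sigma^{-2-\delta}.
\]
We fix $\Lambda$ so large that \eqref{eq:barrier} gives $\pm\cJ(f_\pm)\leq-c_2\beta/(2\sigma)$. Since $W\leq C(1+\beta)$, the function $\pm W^{-1}\cJ(f_\pm)$ has a negative upper bound on every bounded part of $\{\sigma>\Lambda\}$.

\smallskip\noindent\emph{Step 3: the regularized problems.}
Exhaust $M$ by compact smooth domains $M_j$ with $M_j\cap\cE=\{r\leq R_j\}$. The mean curvature of $S_{R_j}$ is $2/R_j+O(R_j^{-1-\tau})$, which exceeds $|\tr_{S_{R_j}}K|$ for large~$j$. In thin collars of the other boundary components we cut off $K$ and change $g$ so that their mean curvature becomes positive. These collars eventually leave every compact set. For sufficiently small $t_j>0$, (J2) gives a solution $f_j$ of \eqref{eq:reg} on~$M_j$ that equals $f_0$ on $S_{R_j}$ and $0$ on the rest of the boundary.

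We claim that $f_-\leq f_j\leq f_+$ on $M_j\cap\{\sigma\geq\Lambda\}$ if $t_j$ is small enough. Suppose that $f_j-f_+$ has a positive maximum on this set. It does not lie on $S_{R_j}$. Nor does it lie on $\{\sigma=\Lambda\}$, where the radial derivative of $f_+$ is $-\infty$. At an interior maximum we have
\[
  t_jf_+<t_jf_j=W^{-1}\cJ(f_j)\leq W^{-1}\cJ(f_+).
\]
For small $t_j$ this contradicts Step~2. The lower bound is proved in the same way. We choose the $t_j$ accordingly, with $t_j\to0$.

Next, $t_j|f_j|$ is locally uniformly bounded. On a small geodesic ball of radius $\lambda$, let $d$ be the distance from the centre and consider $\chi=-\sqrt{\lambda^2-d^2}$. The mean curvature of its graph is $\Delta_g(d^2)/(2\lambda)$, so $W^{-1}\cJ(\chi)\leq C$. The function $f_j-\chi$ attains its maximum in the open ball, and there $t_jf_j\leq C$. Hence $t_jf_j\leq C+t_j\lambda$ on the whole ball. Comparison with $-\chi$ gives a lower bound.

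\smallskip\noindent\emph{Step 4: the limit.}
By the barriers, (J1) and elliptic regularity, a subsequence of $(f_j)$ converges smoothly on $\{\sigma>\Lambda\}$. After passing to a further subsequence, (J3) shows that the graph of the limit is part of a connected, properly embedded graph of a solution $f\colon\Omega\to\RR$ of Jang's equation. The metric induced on this graph by $g+dt^2$ is~$\hg$. It is complete, because $g$ is complete.

The barriers give $f-a\cdot x=O(r^{1-\tau})$. To estimate derivatives, take $x_0\in\RR^3$ with $|x_0|$ large. We pass to the universal cover of the part of $\cE$ over the ball of radius $|x_0|/2$ about~$x_0$, and we divide all lengths and $f$ by $|x_0|$. Jang's equation is invariant under this rescaling. In suitable coordinates, the rescaled metric differs from the Euclidean one by $O(|x_0|^{-\tau})$ in $C^2$, the rescaled tensor $K$ is $O(|x_0|^{-\tau})$ in $C^1$, and $f-a\cdot x=O(|x_0|^{-\tau})$.

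By (J1) and the interior H\"older estimate for the gradient \cite[Ch.~13]{gilbarg.trudinger}, $df$ is uniformly bounded in a H\"older norm on smaller balls. Thus $f-a\cdot x$ solves a uniformly elliptic linear equation with H\"older continuous coefficients, whose right hand side is $O(|x_0|^{-\tau})$ in that norm. By the Schauder estimates, $f-a\cdot x$ is $O(|x_0|^{-\tau})$ in~$C^2$. Scaling back, we obtain $f=a\cdot x+O_2(r^{1-\tau})$. \qed

\end{document}
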